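\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newtheorem{question}[problem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Kakutani's Dichotomy and the Geometry of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hellinger distance from a strongly Rayleigh measure to an
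arbitrary product measure is determined, up to absolute constants, by the
one-site and two-site marginals. This extends Kakutani's dichotomy, with an
explicit criterion, to all strongly Rayleigh measures, in particular to
determinantal measures with Hermitian kernel. The main tool is an
asymptotically sharp bound for all mixed central moments by permanents of
covariances. As an application we decide which extremal stationary
distributions of a symmetric exclusion process are equivalent to product
measures. On a nonamenable graph of bounded degree, for densities bounded away
from $0$ and $1$, the condition is that the gradient of the density lie in
$\ell^4$. We also show that conditional negative association under all external
fields is not enough for our criterion to hold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Let $V$ be a countable set. For $b\in[0,1]^V$ let $\nu_b$ be the law of
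independent Bernoulli variables with means $b_x$, $x\in V$, and let $H$ denote
the Hellinger distance. Kakutani's theorem \cite{Ka} says that for
$p,b\in(0,1)^V$ the measures $\nu_p$ and $\nu_b$ are equivalent if
$$\sum_{x\in V}H^2(\nu_{p_x},\nu_{b_x})<\infty,$$
and singular otherwise. The other classical theorem of this kind is that of
Feldman and H\'ajek \cite{Fe,Ha} for Gaussian measures. There the criterion
involves the means and a Hilbert--Schmidt norm of the covariances; see
\cite{DMR} for a quantitative version. Both theorems settle a question about
the whole law by inspecting one or two coordinates at a time.

Negative dependence gives some reason to hope for a third theorem. Negatively
associated variables that are uncorrelated are independent \cite{JP}. Newman's
inequality \cite{Ne} makes this quantitative, but it controls characteristic
functions rather than densities, and it uses the sum of the covariances rather
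than the sum of their squares. Borcea, Br\"and\'en and Liggett \cite{BBL}
singled out the {\em strongly Rayleigh} measures, whose generating polynomials
have no zeros with all variables in the upper half-plane. They proved that
these measures are negatively associated and are preserved by symmetric
exclusion processes. The class contains product measures, weighted spanning
tree measures and all determinantal measures with Hermitian kernel \cite{Ly}.
To our knowledge, no general criterion for absolute continuity with respect to
a product measure has been available, even for determinantal measures.

In this paper we find such a criterion for the whole class. We show in
\S\ref{s4} that if $\mu$ is strongly Rayleigh and $\nu$ is any product measure,
then
\begin{equation}\label{main}
H^2(\mu,\nu)\asymp\min\Big\{1,\ \sum_x H^2(\mu_x,\nu_x)
+\sum_{\{x,y\}}H^2(\mu_{xy},\mu_x\times\mu_y)\Big\},
\end{equation}
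where the subscripts denote marginals. The implied constants are absolute. They
do not depend on the number of sites or on how close the marginals are to $0$
or $1$. If $\nu$ has no deterministic coordinates, then $\mu\ll\nu$ when the
series in \eqref{main} converge, and $\mu\perp\nu$ when they do not.

The geometry of zeros enters through an inequality proved in \S\ref{s3}. If
$X$ has a strongly Rayleigh law and $|T|=j$, then
$$\Big(\EE\prod_{x\in T}(X_x-\EE X_x)\Big)^2\le\frac{j^j}{j!}\,\per W_T,$$
where $W_T$ is the matrix with zero diagonal and off-diagonal entries
$-\Cov(X_x,X_y)$, $x,y\in T$. Thus the second moments control all the others.
The constant is asymptotically optimal.

In \S\ref{s5} we turn to the extremal stationary distributions $\mu_\alpha$ of
a symmetric exclusion process, which are indexed by harmonic functions
$\alpha$. Their marginals are known \cite{L85}, they are negatively associated
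\cite{BBL}, and Liggett \cite{L09} obtained limit theorems for them. We prove
that $\mu_\alpha$ and the product measure $\nu_\alpha$ are always either
equivalent or singular, and we say which. For $\alpha$ bounded away from $0$
and $1$ the answer is expressed through a single random walk. On nonamenable
graphs of bounded degree it reduces to the summability of the {\em fourth}
power of the gradient of $\alpha$.

The closest earlier result that we know is due to Salez \cite{Sa}. He bounds
the $\chi^2$-distance between a product measure and a modification of it on an
independent, negatively dependent random set, in terms of the one-site
marginals of that set. No such representation is assumed here, and the two-site
term in \eqref{main} cannot be omitted. Several of our tools have precedents.
Bounding a stable polynomial by its Taylor coefficients of order at most two is
the idea of Sz\'asz's inequality and its multivariate forms \cite{Kn}. The link
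between stability and van der Waerden's bound for the permanent comes from
Gurvits \cite{Gu}. Han and Niles-Weed \cite{HN} use permanents and elementary
symmetric functions of centered vectors to bound $\chi^2$-distances between
mixtures.

The results have definite limits, which we describe in \S\ref{s6}. The
criterion fails for measures that are merely negatively associated under all
conditionings and external fields. The reference measure has to be a product.
For densities $\alpha$ that approach $0$ or $1$ we obtain a criterion involving
two particles but not one involving a single particle. Finally, our theorems
concern measures known to be strongly Rayleigh. They say nothing about the
conjectured negative dependence of other measures, such as uniform forests.

\section{Distances, Correlations and Two Problems}\label{s2}

Throughout, $c$ and $C$ denote positive absolute constants whose values may
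change from one occurrence to the next. We write $\|\cdot\|_2$ for the
Hilbert--Schmidt norm of a matrix.

\subsection{The Hellinger Distance}\label{s21}

For probability measures $\mu,\nu$ on $\{0,1\}^V$ put
$$A(\mu,\nu)=\int\sqrt{d\mu\,d\nu},\qquad H^2(\mu,\nu)=1-A(\mu,\nu).$$
We use the following standard facts. The function $H$ is a metric, and
$H^2\le\|\mu-\nu\|_{TV}\le\sqrt2\,H$. One has $H=1$ exactly when $\mu\perp\nu$.
If $\mu_F$ denotes the projection of $\mu$ onto $F\subseteq V$, then
$H(\mu_F,\nu_F)$ increases with $F$, and its supremum over finite $F$ is
$H(\mu,\nu)$. Since $A$ is multiplicative over products,
\begin{equation}\label{dpb}
H^2(\nu_p,\nu_b)\le d(p,b):=\sum_{x\in V}H^2(\nu_{p_x},\nu_{b_x}).
\end{equation}

Lower bounds on $H$ will come from the following known inequality
(cf.~\cite{Ni}).

\begin{lemma}\label{test}
Let $V$ be finite. Suppose that a function $F$ has means $m,m'$ and standard
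deviations $s,s'$ under $\mu,\nu$. If $\delta=|m-m'|>0$ and
$(s+s')^2\le\kappa\delta$, then $A(\mu,\nu)^2\le(1+\delta/\kappa)^{-1}$.
\end{lemma}

\begin{proof}
The unit vectors $u=\sqrt\mu$ and $u'=\sqrt\nu$ have inner product $A$. The
vector $(F-m)u$ is orthogonal to $u$ and has norm $s$, so
$|\langle(F-m)u,u'\rangle|\le s\sqrt{1-A^2}$. In the same way
$|\langle u,(F-m')u'\rangle|\le s'\sqrt{1-A^2}$. Subtracting the two inner
products gives $\delta A\le(s+s')\sqrt{1-A^2}$, and the lemma follows.
\end{proof}

\subsection{Strongly Rayleigh Measures}\label{s22}

A polynomial is {\em stable} if it does not vanish when all its variables lie
in the open upper half-plane.

\begin{definition}[\cite{BBL}]
Let $V$ be finite. A probability measure $\mu$ on $\{0,1\}^V$ is {\em strongly
Rayleigh} if its generating polynomial $g_\mu(z)=\EE\prod_xz_x^{X_x}$ is
stable. For countable $V$ one requires this of all finite projections.
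\end{definition}

We shall also meet real-valued measures of total mass one whose generating
polynomials are stable. We call them {\em signed strongly Rayleigh measures}
and keep the notation $\EE$ for them. Differentiating a stable polynomial,
giving a variable a real value, or passing to a locally uniform limit produces
a stable polynomial or zero \cite[Proposition 3.1]{BBL}. In particular, both
classes are closed under projections.

For a measure of either kind we write
$$p_x=\EE X_x,\qquad v_x=p_x(1-p_x),\qquad \xi_x=X_x-p_x,\qquad
M(T)=\EE\prod_{x\in T}\xi_x,$$
and we let $W$ be the symmetric matrix with $W_{xx}=0$ and
$W_{xy}=-\EE\,\xi_x\xi_y$ for $x\ne y$. The Rayleigh inequalities for real
stable polynomials (\cite{Br}, \cite[Theorem 4.1]{BBL}) give $W_{xy}\ge0$. For
probability measures one has in addition
\begin{equation}\label{row}
\sum_yW_{xy}\le v_x .
\end{equation}
Indeed, on a finite set $\mu$ is a projection of a strongly Rayleigh measure
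with a constant number of ones \cite[Theorem 4.2]{BBL}, and for such a measure
\eqref{row} is an equality. The countable case follows by exhaustion.

\begin{definition}\label{defD}
For a strongly Rayleigh probability measure $\mu$ let
$$D(\mu)=\sum_{x\ne y}\min\Big\{W_{xy},\frac{W_{xy}^2}{v_xv_y}\Big\}.$$
The sum is over ordered pairs, and terms with $v_xv_y=0$ are omitted.
\end{definition}

\subsection{Towards a Kakutani Theory: Problems and Solutions}\label{s23}

Pemantle \cite{Pe} asked for a theory of negative dependence in which global
properties can be read off from local ones. For absolute continuity the
question takes the following form.

\begin{problem}\label{p1}
Decide from low-order marginals whether a negatively dependent measure is close
to a given product measure, or absolutely continuous with respect to it.
\end{problem}

Theorems \ref{hell} and \ref{dich} solve this problem for strongly Rayleigh
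measures. Counterexample 1 in \S\ref{s6} shows that the same solution is not
valid for the strongest of Pemantle's negative association properties, CNA+.

It is pointed out in \cite[\S5]{BBL} how little is known about the stationary
distributions $\mu_\alpha$ of symmetric exclusion processes. They differ from
$\nu_\alpha$ whenever $\alpha$ is not constant, and one would like to know by
how much.

\begin{problem}\label{p2}
For which harmonic functions $\alpha$ is $\mu_\alpha$ equivalent to a product
measure?
\end{problem}

This is answered by Theorem \ref{excl}.

\section{Moment Inequalities for Strongly Rayleigh Measures}\label{s3}

In this section $V$ is finite.

\subsection{Central Moments via van der Waerden's Bound}

\begin{theorem}\label{perm}
Let $\mu$ be a signed strongly Rayleigh measure, let $T\subseteq V$ have
$j\ge1$ elements, and let $W_T=(W_{xy})_{x,y\in T}$. Then
$$M(T)^2\le\frac{j^j}{j!}\,\per W_T\le e^j\per W_T .$$
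\end{theorem}

We need the theorem of Egorychev and Falikman \cite{Eg,Fa}, conjectured by van
der Waerden: a doubly stochastic $j\times j$ matrix has permanent at least
$j!/j^j$.

\begin{proof}[Proof of Theorem \ref{perm}]
Fix $a\in(0,\infty)^T$ and consider the real monic polynomial
$$Q(t)=\EE\prod_{x\in T}(t+a_x\xi_x)
=\prod_{x\in T}(t-a_xp_x)\cdot g_{\mu_T}(z),\qquad
z_x=1+\frac{a_x}{t-a_xp_x}.$$
If $t$ is in the lower half-plane, then every $z_x$ is in the upper half-plane,
so $Q(t)\ne0$. Hence the zeros $r_1,\dots,r_j$ of $Q$ are real. The
coefficients of $Q$ give
$$\sum_ir_i=0,\qquad\sum_ir_i^2=a^{\mathsf T}W_Ta,\qquad
\prod_ir_i^2=M(T)^2\prod_{x\in T}a_x^2 .$$
By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
M(T)^2\prod_{x\in T}a_x^2\le\big(a^{\mathsf T}W_Ta/j\big)^j .
\end{equation}

We choose $a$ by the usual matrix scaling argument. Let $B$ be obtained by
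adding $\varepsilon>0$ to every entry of $W_T$. The form $a^{\mathsf T}Ba$
attains its minimum on the set $\{a>0,\ \prod a_x=1\}$, and at a minimum
$a_x(Ba)_x$ does not depend on $x$. After multiplying $a$ by a constant, the
matrix $(a_xB_{xy}a_y)$ is therefore doubly stochastic. For this $a$ we have
$a^{\mathsf T}W_Ta\le j$, so \eqref{amgm} gives $M(T)^2\le\prod a_x^{-2}$. On
the other hand $\per B\cdot\prod a_x^2\ge j!/j^j$. Thus
$M(T)^2\le(j^j/j!)\per B$, and we let $\varepsilon\to0$.
\end{proof}

For three distinct sites the theorem reads
\begin{equation}\label{three}
|M(\{x,y,z\})|\le3\sqrt{W_{xy}W_{yz}W_{zx}} .
\end{equation}

\begin{remark}
Let $j$ be even and let $\mu$ be uniform on the subsets of $T$ of size $j/2$.
Then $M(T)^2=4^{-j}$ and $\per W_T=d_j(4(j-1))^{-j}$, where $d_j\sim j!/e$ is
the number of derangements. The two sides of the first inequality in Theorem
\ref{perm} therefore have ratio tending to $1$.
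\end{remark}

\subsection{Fourth Cumulants via Signed Measures}

For four sites we need a bound that contains no disconnected terms such as
$W_{xy}W_{zu}$. This is the reason for allowing signed measures above.

\begin{proposition}\label{four}
Let $\mu$ be strongly Rayleigh and let $x,y,z,u$ be distinct. Put
$$\kappa=M(\{x,y,z,u\})-W_{xy}W_{zu}-W_{xz}W_{yu}-W_{xu}W_{yz}.$$
Then $|\kappa|\le144\sum_\gamma\prod_{\{s,s'\}\in\gamma}\sqrt{W_{ss'}}$, where
$\gamma$ runs over the three undirected $4$-cycles on $\{x,y,z,u\}$.
\end{proposition}

\begin{proof}
For real $t$ let $\mu^t$ be the projection of $(1+t\xi_u)\mu$ onto $\{x,y,z\}$.
It has total mass one. Its generating polynomial is obtained by setting
variables equal to $1$ in a real linear combination of $g_\mu|_{z_u=0}$ and
$\partial g_\mu/\partial z_u$. Such a combination is a multiple of a real
specialization of $g_\mu$ or of $\partial g_\mu/\partial z_u$. Hence $\mu^t$ is
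a signed strongly Rayleigh measure.

Under $\mu^t$ the mean of $\xi_x$ is $-tW_{xu}$. By \eqref{three},
$$W^t_{xy}=W_{xy}-tM(\{x,y,u\})+t^2W_{xu}W_{yu}\le\tfrac32(a_1+|t|b_1)^2,$$
where $a_1=\sqrt{W_{xy}}$ and $b_1=\sqrt{W_{xu}W_{yu}}$. Define $a_2,b_2$ and
$a_3,b_3$ in the same way for the pairs $\{y,z\}$ and $\{z,x\}$. The third
central moment of $\mu^t$ is
$$K(t)=\EE\big[(1+t\xi_u)(\xi_x+tW_{xu})(\xi_y+tW_{yu})(\xi_z+tW_{zu})\big].$$
This is a polynomial of degree at most three, and $K'(0)=\kappa$. Applying
\eqref{three} to $\mu^t$ gives $|K(t)|\le6\prod_i(a_i+|t|b_i)$.

We may increase all $a_i,b_i$ by $\varepsilon$ and let $\varepsilon\to0$ at the
end, so assume that they are positive. Put $s=\min_ia_i/b_i$. Then
$|K|\le48a_1a_2a_3$ on $[-s,s]$, and Bernstein's inequality for cubics yields
$$|K'(0)|\le144\,a_1a_2a_3/s\le144\,(b_1a_2a_3+a_1b_2a_3+a_1a_2b_3).$$
The three products on the right correspond to the three cycles.
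\end{proof}

\section{Absolute Continuity Theory for Strongly Rayleigh Measures}\label{s4}

The following two theorems are the main results of the paper. In both, $\mu$ is
a strongly Rayleigh probability measure on $\{0,1\}^V$ with marginals $p$, and
$V$ is finite or countable. The quantities $d$ and $D$ were defined in
\eqref{dpb} and Definition \ref{defD}.

\begin{theorem}\label{hell}
There are absolute constants $c,C>0$ such that for every $b\in[0,1]^V$
$$c\min\{1,d(p,b)+D(\mu)\}\le H^2(\mu,\nu_b)\le C\min\{1,d(p,b)+D(\mu)\}.$$
\end{theorem}

\begin{theorem}\label{dich}
Let $b\in(0,1)^V$. If $d(p,b)+D(\mu)<\infty$, then $\mu\ll\nu_b$. Otherwise
$\mu\perp\nu_b$.
\end{theorem}

Theorem \ref{hell} applied to two sites shows that
$H^2(\mu_{xy},\mu_x\times\mu_y)$ is comparable to the $(x,y)$ term of $D(\mu)$.
It is therefore equivalent to \eqref{main}.

In \S\S\ref{s41}--\ref{s42} the set $V$ is finite. When comparing $\mu$ with
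$\nu_p$ we may discard the sites with $v_x=0$, at which both measures take the
same constant value. We then write $D=D(\mu)$ and
$$w_{xy}=\frac{W_{xy}}{v_xv_y},\qquad c_{xy}=\min\{1,w_{xy}\},
\qquad\text{so that}\qquad D=\sum_{x,y}c_{xy}W_{xy}.$$

\subsection{Pairwise Closeness Implies Joint Closeness}\label{s41}

\begin{proposition}\label{upper}
$H^2(\mu,\nu_p)\le CD$.
\end{proposition}

If all $w_{xy}$ were at most $1$, it would be enough to compute the $L^2$ norm
of the density and apply Theorem \ref{perm}. However, $w_{xy}$ can be very
large when $p_x$ is near $0$ and $p_y$ is near $1$. Such pairs have to be
estimated in $L^1$, and the proof combines the two kinds of estimate.

\begin{proof}
We may assume $D\le1/200$. Put $\eta_x=\sum_yv_yc_{xy}w_{xy}$, so that
$\sum_xv_x\eta_x=D$. In Steps 1--3 we also assume that
\begin{equation}\label{eta}
\eta_x\le1/16\quad\text{for all }x .
\end{equation}

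\smallskip
{\em Step 1: Symmetrization.} The products $\prod_{x\in T}\xi_x$ form an
orthogonal basis of $L^2(\nu_p)$, so the density of $\mu$ is
$$f=\sum_{T\subseteq V}M(T)\prod_{x\in T}\frac{\xi_x}{v_x}.$$
Let $\varphi(s)=\sqrt{1+s^2}-1$. This function is convex in $s$ and concave in
$s^2$. For $f\ge0$ we have $\sqrt{1+(f-1)^2}+1\le3(\sqrt f+1)^2$, and hence
$(\sqrt f-1)^2\le3\varphi(f-1)$.

Let $X,X'$ be independent with law $\nu_p$, and let $R=\{x:X_x\ne X'_x\}$. The
set $R$ contains each $x$ independently with probability $2v_x$. The variable
$f(X)-1$ is the conditional expectation, given $X$, of
$$Y=\sum_{T\ne\emptyset}M(T)\prod_{x\in T}\frac{X_x-X'_x}{v_x}.$$
Given $R$, the differences $X_x-X'_x$, $x\in R$, are independent uniform signs.
So Theorem \ref{perm} gives
$$1+\EE(Y^2\mid R)=\sum_{T\subseteq R}\frac{M(T)^2}{\prod_{x\in T}v_x^2}
\le Z:=\sum_{\sigma}\ \prod_{x:\,\sigma x\ne x}e\,w_{x,\sigma x},$$
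where $\sigma$ runs over the permutations of $R$. Two applications of Jensen's
inequality now yield
\begin{equation}\label{sym}
H^2(\mu,\nu_p)\le\tfrac32\,\EE\varphi(f-1)\le\tfrac32\,\EE\varphi(Y)
\le\tfrac32\big(\EE\sqrt Z-1\big).
\end{equation}

\smallskip
{\em Step 2: Light edges.} Call a directed edge $(x,y)$, $x\ne y$, {\em heavy}
if $w_{xy}>1$ and {\em light} otherwise. For a directed graph $G$ let $w(G)$ be
the product of the $w_{xy}$ over its edges. Define a symmetric matrix $L$ by
$L_{xy}=2e\sqrt{v_xv_y}\,w_{xy}$ if $(x,y)$ is light, and $L_{xy}=0$ otherwise.
Then $\|L\|_2^2\le4e^2D\le30D\le1/4$.

Give a light cycle $\gamma$ the weight $w(\gamma)\prod2ev_z$, the product being
over its vertices. The total weight of all light cycles is at most
\begin{equation}\label{cyc}
\sum_{l\ge2}\frac{\tr L^l}{l}\le\sum_{l\ge2}\frac{\|L\|_2^l}{l}\le30D .
\end{equation}
Give a light path the analogous weight, with the product taken over its
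interior vertices only. Let $u_x(z)=\sqrt{2ev_z}\,w_{xz}$ if $(x,z)$ is light,
and $u_x(z)=0$ otherwise. By \eqref{eta}, $|u_x|^2\le2e/16<1/2$. Hence for any
$x\ne y$ the total weight of the light paths from $x$ to $y$ is at most
\begin{equation}\label{path}
1+\sum_{l\ge0}\langle u_x,L^lu_y\rangle\le2 .
\end{equation}

\smallskip
{\em Step 3: Heavy edges.} The heavy edges $(x,\sigma x)$ of a permutation
$\sigma$ form a graph $G$, which we take to have no isolated vertices. Its
components are directed paths and directed cycles. Write $Z=\sum_GZ_G$
accordingly. Note that $Z_G=0$ unless the vertex set $V(G)$ is contained in $R$.

Suppose that $G$ has $k=k(G)$ path components. To recover $\sigma$ from $G$ one
matches the ends of these paths with their starting points, which can be done
in $k!$ ways. One then joins the matched points by light paths and adds some
light cycles. All these paths and cycles use distinct new vertices outside
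$V(G)$. We take expectations and then drop the disjointness requirement. By
\eqref{cyc} and \eqref{path},
$$\EE\big(Z_G\mid V(G)\subseteq R\big)\le e^{|V(G)|}\,w(G)\,k!\,2^k\,e^{30D}.$$
Use $\sqrt Z\le\sum_G\sqrt{Z_G}$, Jensen's inequality conditionally on
$V(G)\subseteq R$, and $2\sqrt e<4$. This gives
\begin{equation}\label{sumG}
\EE\sqrt Z\le e^{15D}\sum_G\sqrt{k(G)!\,2^{k(G)}}\;\beta(G),\qquad
\beta(G):=\sqrt{w(G)}\prod_{x\in V(G)}4v_x .
\end{equation}

The weight $\beta$ is multiplicative over components. We sum over heavy paths
$P$ with $l$ edges, using the definition of $D$ for the first edge and
\eqref{eta} for each of the others:
$$\sum_Pw(P)\prod_{x\in V(P)}4v_x\le\sum_{l\ge1}4^{l+1}\,D\,16^{-(l-1)}\le22D .$$
Since $w(P)\ge1$, the sum of $\beta$ over heavy paths is at most $22D$. If
$\gamma$ is a heavy cycle, remove an edge of least weight to obtain a path $P$.
This path determines $\gamma$, and $\sqrt{w(\gamma)}\le w(P)$. So the sum of
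$\beta$ over heavy cycles is also at most $22D$. Now \eqref{sumG} gives
$$\EE\sqrt Z\le e^{15D}e^{22D}\sum_{k\ge0}\frac{(22D)^k}{k!}\sqrt{k!\,2^k}
\le\frac{e^{37D}}{1-32D}\le1+CD .$$
With \eqref{sym}, this proves the proposition under assumption \eqref{eta}.

\smallskip
{\em Step 4: Removing the assumption.} Let $B=\{x:\eta_x>1/16\}$, so that
$\sum_{x\in B}v_x\le16D$. The projection $\mu_{V\setminus B}$ is strongly
Rayleigh, satisfies \eqref{eta}, and has $D(\mu_{V\setminus B})\le D$. Reset
each coordinate in $B$ to its more likely value. This changes each of $\mu$ and
$\nu_p$ by at most $\sum_{x\in B}2v_x\le32D$ in total variation, and hence by
at most $\sqrt{32D}$ in the metric $H$. The distance between the two resulting
measures equals the distance between their projections onto $V\setminus B$,
which is at most $\sqrt{CD}$. The triangle inequality completes the proof.
\end{proof}

\subsection{Linear and Quadratic Statistics}\label{s42}

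\begin{proposition}\label{lower}
For every $b\in[0,1]^V$ we have
$$A(\mu,\nu_b)^2\le\frac1{1+d(p,b)/2},\qquad A(\mu,\nu_p)^2\le\frac1{1+cD}.$$
\end{proposition}

\begin{proof}
For the first inequality put
$$u_x=(p_x+b_x)(2-p_x-b_x)=2v_x+2b_x(1-b_x)+(p_x-b_x)^2 .$$
Let $a_x=(p_x-b_x)/u_x$, with $a_x=0$ if $u_x=0$, and let $F=\sum a_xX_x$. The
means of $F$ under $\mu$ and $\nu_b$ differ by $\delta=\sum a_x^2u_x$. Since
$(\sqrt s-\sqrt t)^2\le(s-t)^2/(s+t)$, we have $\delta\ge d(p,b)$. By
\eqref{row}, $\Var_\mu F\le2\sum a_x^2v_x$. It follows that
$2\Var_\mu F+2\Var_{\nu_b}F\le2\delta$, and Lemma \ref{test} applies with
$\kappa=2$.

For the second inequality take $F=\sum_{x\ne y}c_{xy}\xi_x\xi_y$. Its mean is
$-D$ under $\mu$ and $0$ under $\nu_p$. Since $c_{xy}\le w_{xy}$,
\begin{equation}\label{cvv}
\sum_{x,y}c_{xy}^2v_xv_y\le D,
\end{equation}
and so $\Var_{\nu_p}F\le2D$. By Lemma \ref{test} it remains to show that
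$\Var_\mu F\le CD$. Set
$$\theta_{xy}=c_{xy}W_{xy},\qquad\pi_{xy}=W_{xy}/v_x,\qquad
\rho_{xy}=c_{xy}v_y .$$
The entries of $\theta$ add up to $D$. We have $\rho_{xy}\le\pi_{xy}$, so by
\eqref{row} all row sums of $\pi$ and $\rho$ are at most $1$. Expand
$$\Var_\mu F=\sum_{x\ne y}\sum_{z\ne u}c_{xy}c_{zu}
\big(\EE\,\xi_x\xi_y\xi_z\xi_u-W_{xy}W_{zu}\big).$$
There are three kinds of terms. In the first two we discard $-W_{xy}W_{zu}$ and
use the identity $\xi_x^2=v_x+(1-2p_x)\xi_x$.

\smallskip
(a) {\em The two pairs coincide.} We have
$\EE\,\xi_x^2\xi_y^2\le v_xv_y+W_{xy}$. By \eqref{cvv}, these terms contribute
at most $4D$.

\smallskip
(b) {\em The pairs have one common site.} By \eqref{three},
$$\EE\,\xi_x^2\xi_y\xi_z=-v_xW_{yz}+(1-2p_x)M(\{x,y,z\})
\le3\sqrt{W_{xy}W_{yz}W_{zx}} .$$
Moreover
$$c_{xy}c_{xz}\sqrt{W_{xy}W_{yz}W_{zx}}
\le\sqrt{\theta_{xy}\pi_{yz}\cdot\theta_{xz}\rho_{xy}}
\le\tfrac12(\theta_{xy}\pi_{yz}+\theta_{xz}\rho_{xy}),$$
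and the sum of the right side over $x,y,z$ is at most $D$.

\smallskip
(c) {\em The pairs are disjoint.} The expression in parentheses equals
$\kappa+W_{xz}W_{yu}+W_{xu}W_{yz}$, with $\kappa$ as in Proposition \ref{four}.
The cycle that avoids the edges $\{x,y\}$ and $\{z,u\}$ satisfies
$$\sqrt{W_{xz}W_{zy}W_{yu}W_{ux}}\le\tfrac12(W_{xz}W_{yu}+W_{xu}W_{yz}).$$
The other two cycles are exchanged by interchanging $z$ and $u$. Thus only two
sums have to be estimated. By \eqref{row} and \eqref{cvv},
$$\sum c_{xy}c_{zu}W_{xz}W_{yu}
\le\tfrac12\sum(c_{xy}^2+c_{zu}^2)W_{xz}W_{yu}\le D .$$
Finally,
\begin{align*}
\sum c_{xy}c_{zu}\sqrt{W_{xy}W_{yz}W_{zu}W_{ux}}
&=\sum\sqrt{\theta_{xy}\pi_{yz}\rho_{zu}\cdot\theta_{zu}\pi_{ux}\rho_{xy}}\\
&\le\tfrac12\sum(\theta_{xy}\pi_{yz}\rho_{zu}+\theta_{zu}\pi_{ux}\rho_{xy})
\le D .
\end{align*}
This proves that $\Var_\mu F\le CD$.
\end{proof}

\subsection{The Dichotomy}\label{s43}

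Taking suprema over finite projections extends Propositions \ref{upper} and
\ref{lower} to countable $V$, with the convention $1/\infty=0$.

\begin{proof}[Proof of Theorem \ref{hell}]
The upper bound follows from Proposition \ref{upper}, \eqref{dpb} and the
triangle inequality. Since $H^2\ge(1-A^2)/2$, Proposition \ref{lower} gives
$$\min\{1,d(p,b)\}\le CH^2(\mu,\nu_b),\qquad
\min\{1,D(\mu)\}\le CH^2(\mu,\nu_p).$$
The first of these and \eqref{dpb} show that
$H(\nu_p,\nu_b)\le CH(\mu,\nu_b)$. Hence $H(\mu,\nu_p)\le CH(\mu,\nu_b)$, and
the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
We may assume that $V$ is infinite. Let $V_n$ be the complements of finite sets
increasing to $V$, and denote projection onto $V_n$ by a superscript $n$.

Suppose that $d(p,b)+D(\mu)<\infty$. By Theorem \ref{hell},
$\|\mu^n-\nu_b^n\|_{TV}\to0$. Let $N$ be a $\nu_b$-null set, and let $N^*$
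consist of all configurations that differ from an element of $N$ at finitely
many sites. As $0<b_x<1$ for all $x$, the set $N^*$ is still $\nu_b$-null. It
is determined by the coordinates in $V_n$ for every $n$. Therefore
$\mu(N)\le\mu(N^*)\le\|\mu^n-\nu_b^n\|_{TV}\to0$.

If $d(p,b)=\infty$, then $A(\mu,\nu_b)=0$ by Proposition \ref{lower}. Suppose
finally that $d(p,b)<\infty$ and $D(\mu)=\infty$. By \eqref{row}, each site
takes part in terms of $D(\mu)$ of total size at most $1/2$. So
$D(\mu^n)=\infty$, and $H(\mu^n,\nu_p^n)=1$ by Proposition \ref{lower}. Thus
$$H(\mu,\nu_b)\ge H(\mu^n,\nu_b^n)\ge1-H(\nu_p^n,\nu_b^n),$$
and the right side tends to $1$ by \eqref{dpb}.
\end{proof}

Let $K$ be a positive contraction on $\ell^2(V)$. The determinantal measure
$\mu_K$ is defined by $\PP(X_x=1\text{ for all }x\in T)=\det K_T$ for finite
$T$ \cite{Ly}. It is strongly Rayleigh \cite[Proposition 3.5]{BBL}, with
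$p_x=K_{xx}$ and $W_{xy}=|K_{xy}|^2$ for $x\ne y$. Theorem \ref{dich} applies
to every such $K$, and it takes a particularly simple form in the following
case.

\begin{corollary}
Suppose that the numbers $K_{xx}$ and $b_x$ are bounded away from $0$ and $1$.
Then $\mu_K\ll\nu_b$ if
$$\sum_x(K_{xx}-b_x)^2+\sum_{x\ne y}|K_{xy}|^4<\infty,$$
and $\mu_K\perp\nu_b$ otherwise.
\end{corollary}

\begin{remark}
One cannot replace absolute continuity by equivalence in Theorem \ref{dich},
since a strongly Rayleigh measure may satisfy a constraint such as
$X_1+X_2=1$. For exclusion processes the dynamics will supply the other
direction.
\end{remark}

\section{Stationary Distributions of Symmetric Exclusion Processes}\label{s5}

Let $q$ be an irreducible symmetric kernel on a countable set $V$ with
$q_{xy}\ge0$, $q_{xx}=0$ and $\sup_x\sum_yq_{xy}<\infty$. In the exclusion
process each pair $\{x,y\}$ carries an independent Poisson clock of rate
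$q_{xy}$. When this clock rings, the values at $x$ and $y$ are interchanged. Put
$$\Delta\psi(x)=\sum_yq_{xy}(\psi(x)-\psi(y)),\qquad P_t=e^{-t\Delta}.$$
Let $\alpha:V\to[0,1]$ be harmonic, that is, $\Delta\alpha=0$. The process
started from $\nu_\alpha$ converges weakly to a measure $\mu_\alpha$ with
marginals $\alpha$, and these limits are exactly the extremal stationary
distributions \cite[Theorem VIII.1.44]{L85}. They are strongly Rayleigh by
\cite[Theorem 5.2]{BBL}. If $\alpha$ is constant, then $\mu_\alpha=\nu_\alpha$.
If not, then $0<\alpha<1$ by irreducibility.

We regard functions of unordered pairs as symmetric matrices with zero
diagonal. On these, the two-particle exclusion process has generator
$-\Delta_2$, where for $x\ne y$
$$(\Delta_2B)_{xy}=\sum_{z\ne x,y}\big(q_{xz}(B_{xy}-B_{zy})
+q_{yz}(B_{xy}-B_{xz})\big).$$
Applied to $B_{xy}=\alpha(x)\alpha(y)$, this operator gives
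$$\Gamma_{xy}:=q_{xy}(\alpha(x)-\alpha(y))^2 .$$
By duality \cite[Theorem VIII.1.1]{L85}, the two-point function at time $t$ is
$e^{-t\Delta_2}B=B-\int_0^te^{-s\Delta_2}\Gamma\,ds$. We thus recover the known
formula for the covariances of $\mu_\alpha$ (cf.~\cite{L09}), which we display
next to its analog for two independent walks:
\begin{equation}\label{WU}
W=\int_0^\infty e^{-s\Delta_2}\Gamma\,ds,\qquad
U:=\int_0^\infty P_s\Gamma P_s\,ds .
\end{equation}

\begin{theorem}\label{excl}
Let $\alpha:V\to[0,1]$ be harmonic and not constant.
\begin{enumerate}
\item If $D(\mu_\alpha)<\infty$, then $\mu_\alpha$ and $\nu_\alpha$ are
equivalent. Otherwise $\mu_\alpha\perp\nu_b$ for every $b\in(0,1)^V$.
\item If $0<\inf\alpha\le\sup\alpha<1$, then $D(\mu_\alpha)<\infty$ if and only
if $\sum_{x,y}U_{xy}^2<\infty$.
\end{enumerate}
\end{theorem}

The second part rests on a comparison between interacting and independent
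particles that is valid for every kernel.

\begin{lemma}\label{comp}
$(1-2^{-1/2})\|W\|_2\le\|U\|_2\le(1+2^{-1/2})\|W\|_2$, where the norms may be
infinite.
\end{lemma}

\begin{proof}
Orient the pairs $e=\{x,y\}$ with $q_{xy}>0$ arbitrarily and put
$(\nabla\psi)_e=\sqrt{q_{xy}}\,(\psi(x)-\psi(y))$, so that
$\Delta=\nabla^*\nabla$ on $\ell^2(V)$. On Hilbert--Schmidt matrices let
$\mathcal LB=\Delta B+B\Delta$. If $B$ is symmetric with zero diagonal, then
\begin{equation}\label{ident}
\mathcal LB=\Delta_2B-\nabla^*\Lambda_B\nabla,
\end{equation}
where $\Lambda_B$ is the diagonal matrix with entries $2B_e$. Indeed,
$\mathcal LB-\Delta_2B$ has off-diagonal entries $2q_{xy}B_{xy}$ and diagonal
entries $-2\sum_yq_{xy}B_{xy}$.

Let $\lambda>0$, and let $\Gamma'$ be the restriction of $\Gamma$ to a finite
set of pairs. The matrices $W'=(\lambda+\Delta_2)^{-1}\Gamma'$ and
$U'=(\lambda+\mathcal L)^{-1}\Gamma'$ are Hilbert--Schmidt, and \eqref{ident}
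gives
$$U'-W'=(\lambda+\mathcal L)^{-1}(\nabla^*\Lambda_{W'}\nabla).$$
Write $\nabla=J\Delta^{1/2}$ with $J$ a partial isometry. Left and right
multiplication by $\Delta$ are commuting nonnegative operators on the
Hilbert--Schmidt space, and $\sqrt{st}/(\lambda+s+t)\le1/2$ for $s,t\ge0$. By
the spectral theorem, the map
$B\mapsto(\lambda+\mathcal L)^{-1}(\Delta^{1/2}B\Delta^{1/2})$ has norm at most
$1/2$. Hence
$$\|U'-W'\|_2\le\tfrac12\|J^*\Lambda_{W'}J\|_2
\le\Big(\sum_e(W'_e)^2\Big)^{1/2}\le2^{-1/2}\|W'\|_2 .$$
The asserted inequalities therefore hold for $W'$ and $U'$. As
$\lambda\downarrow0$ and $\Gamma'\uparrow\Gamma$, the entries of $W'$ and $U'$
increase to those of $W$ and $U$. The lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{excl}]
Under the hypothesis of (2), $D(\mu_\alpha)$ is comparable to $\|W\|_2^2$, so
(2) follows from Lemma \ref{comp}. In view of Theorem \ref{dich}, to prove (1)
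it suffices to show that $\mu_\alpha\ll\nu_\alpha$ implies
$\nu_\alpha\ll\mu_\alpha$.

Let $\tau$ interchange two sites $x,y$ with $q_{xy}>0$. We claim that $\tau N$
is $\mu_\alpha$-null whenever $N$ is. Run the stationary process up to time
$1$, and let $X$ be its final state. Add one ring to the clock of $\{x,y\}$ at
an independent uniform time in $[0,1]$, and let $X'$ be the new final state.
The law of the modified clocks is absolutely continuous with respect to the law
of the original ones, so $X'\notin N$ almost surely. Almost surely only
finitely many rings in $[0,1]$ involve $x$ or $y$. So, given the original
process, there is a positive probability that the added ring comes after all of
them, and in that case $X'=\tau X$. Hence $\tau X\notin N$ almost surely, which
proves the claim.

Let $\Omega$ be the set where $d\mu_\alpha/d\nu_\alpha>0$. The measure
$\nu_\alpha$ is quasi-invariant under finite permutations of $V$. By the claim,
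$\tau\Omega=\Omega$ up to $\nu_\alpha$-null sets. By irreducibility the same is
true for all finite permutations. Aldous and Pitman \cite{AP} proved that for
independent Bernoulli variables with $\sum_x\alpha(x)(1-\alpha(x))=\infty$,
every event invariant under finite permutations has probability $0$ or $1$.

To check their condition, note that $v=\alpha(1-\alpha)$ satisfies
$\Delta v(x)=\sum_y\Gamma_{xy}$. If $v$ were summable, the symmetry of $q$
would give $\sum_x\Delta v(x)=0$. Then $\Gamma=0$ and $\alpha$ would be
constant. We conclude that $\nu_\alpha(\Omega)=1$.
\end{proof}

\begin{corollary}\label{nonam}
Suppose that $\Delta$ is invertible on $\ell^2(V)$, as it is for simple random
walk on a nonamenable graph of bounded degree. Let $\alpha$ be harmonic with
$0<\inf\alpha\le\sup\alpha<1$. Then $\mu_\alpha$ and $\nu_\alpha$ are
equivalent if
$$\sum_{x,y}q_{xy}^2\,(\alpha(x)-\alpha(y))^4<\infty,$$
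and singular otherwise.
\end{corollary}

\begin{proof}
The operator $\mathcal L$ is now bounded and has a bounded inverse. Thus
$\|\mathcal L^{-1}\Gamma'\|_2$ is comparable to $\|\Gamma'\|_2$, uniformly in
the finite restriction $\Gamma'$. Letting $\Gamma'\uparrow\Gamma$, we see that
$\|U\|_2<\infty$ if and only if $\|\Gamma\|_2<\infty$.
\end{proof}

\begin{example}
Take the rooted $3$-regular tree with unit rates, and fix $0<\theta<1$ and a
small $\beta>0$. Let $\alpha=1/2$ at the root and at its neighbors. Suppose
that $\alpha$ increases by $\delta$ along the edge leading to a vertex at depth
$r\ge1$. We then let it increase by $\delta/2\pm\beta2^{-\theta r}$ along the
two edges leading to the children of that vertex.

This function is harmonic. The increments at depth $r$ are
$O(\beta2^{-\theta r})$, and at least half of them are of this order. In
particular $1/4\le\alpha\le3/4$ for small $\beta$. By Corollary \ref{nonam},
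$\mu_\alpha$ is equivalent to $\nu_\alpha$ for $\theta>1/4$ and singular for
$\theta\le1/4$. The Dirichlet energy of $\alpha$ is finite only for
$\theta>1/2$, so finite energy is not necessary for equivalence.
\end{example}

\section{Negative Results on Absolute Continuity}\label{s6}

We now show that three of our hypotheses cannot be dropped. Recall that a
measure is CNA+ if it remains negatively associated after conditioning on
coordinates, projecting and imposing external fields \cite{Pe}. Strongly
Rayleigh measures have this property \cite[Theorem 4.9]{BBL}.

\begin{proof}[Counterexample 1]
Theorems \ref{hell} and \ref{dich} fail for CNA+ measures. For $m\ge2$ let
$\lambda_m$ be uniform on $\{0,1\}^m\setminus\{(1,\dots,1)\}$. This measure is
exchangeable and has an ultra log-concave rank sequence, so it is CNA+ by
\cite[Theorem 2.7]{Pe}. For $\lambda_m$ one computes
$$p_x=\frac12-\frac1{2(2^m-1)},\qquad W_{xy}=\frac{2^{m-2}}{(2^m-1)^2}.$$
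Taking $b\equiv1/2$, we get $d(p,b)+D(\lambda_m)=O(m^24^{-m})$, whereas
$H^2(\lambda_m,\nu_b)\ge2^{-m-1}$.

Now let $\mu$ be the product of $2^m$ copies of $\lambda_m$ for each $m\ge2$.
This measure is CNA+, and $d(p,b)+D(\mu)<\infty$. Under $\nu_b$, almost surely
some block consists entirely of ones, and under $\mu$ this never happens. Thus
$\mu\perp\nu_b$.
\end{proof}

\begin{proof}[Counterexample 2]
Two-site marginals cannot decide singularity between two general strongly
Rayleigh measures. Let $K_\pm$ be the $3\times3$ matrices with diagonal entries
$1/2$ and off-diagonal entries $\pm1/4$. Both are positive contractions. The
corresponding determinantal measures have the same two-site marginals, but
$\det K_+=1/16$ and $\det K_-=0$. Their infinite powers are strongly Rayleigh,
have the same two-site marginals, and are mutually singular.
\end{proof}

\begin{proof}[Counterexample 3]
Part (2) of Theorem \ref{excl} and Corollary \ref{nonam} fail if $\alpha$ is
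allowed to approach $0$. Take the $3$-regular tree with unit rates. Fix an
edge, and call its two sides left and right. Let $r(x)$ be the distance from
$x$ to the nearer endpoint of this edge. Put $\alpha(x)=2^{-r(x)}/3$ on the
left and $\alpha(x)=1-2^{-r(x)}/3$ on the right. Then $\alpha(x)$ is the
probability that the walk from $x$ escapes to the right. We have
$\sum\Gamma_{xy}<\infty$, and hence $\|U\|_2<\infty$. We claim that
nevertheless $\mu_\alpha\perp\nu_\alpha$.

Let $B_R$ be the set of left vertices with $R<r(x)\le2R$, so that
$\sum_{x\in B_R}v_x\le R/3$. Let $x_1,x_2$ be adjacent left vertices with
$r(x_1)=1$ and $r(x_2)=2$. Follow the two particles started at $x_1,x_2$ under
the interchanges. Each performs a random walk that moves away at asymptotic
speed $1$. With probability at least $1-\frac16-\frac1{12}=\frac34$, both
escape to the left. So for large $R$ the expected time during which both are in
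$B_R$ is at least $R/2$. By \eqref{WU} and the symmetry of $\Delta_2$,
$$\Sigma_R:=\sum_{x,y\in B_R}W_{xy}\ge\Gamma_{x_1x_2}R/2 .$$
Each term of $D$ is at least $W_{xy}^2/(v_xv_y+W_{xy})$. By the Cauchy--Schwarz
inequality, the pairs in $B_R$ contribute at least
$\Sigma_R^2/(R^2/9+\Sigma_R)$, which is bounded away from zero. Summing over
dyadic $R$ gives $D(\mu_\alpha)=\infty$, and the claim follows from Theorem
\ref{excl}.

In contrast, if $\alpha$ is replaced by $\varepsilon+(1-2\varepsilon)\alpha$
with $0<\varepsilon<1/2$, then Corollary \ref{nonam} gives equivalence.
\end{proof}

The last example leaves the following question open.

\begin{question}
For an arbitrary harmonic $\alpha:V\to(0,1)$, is the finiteness of
$D(\mu_\alpha)$ unaffected when $W$ is replaced by $U$ in Definition
\ref{defD}?
\end{question}

\begin{thebibliography}{99}

\bibitem{AP}
D.~Aldous, J.~Pitman, {\em On the zero-one law for exchangeable events},
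Ann. Probab. {\bf 7} (1979), 704--723.

\bibitem{BBL}
J.~Borcea, P.~Br\"and\'en, T.~M.~Liggett, {\em Negative dependence and the
geometry of polynomials}, J. Amer. Math. Soc. {\bf 22} (2009), 521--567.

\bibitem{Br}
P.~Br\"and\'en, {\em Polynomials with the half-plane property and matroid
theory}, Adv. Math. {\bf 216} (2007), 302--320.

\bibitem{DMR}
L.~Devroye, A.~Mehrabian, T.~Reddad, {\em The total variation distance between
high-dimensional Gaussians with the same mean}, arXiv:1810.08693.

\bibitem{Eg}
G.~P.~Egorychev, {\em The solution of van der Waerden's problem for
permanents}, Adv. Math. {\bf 42} (1981), 299--305.

\bibitem{Fa}
D.~I.~Falikman, {\em Proof of the van der Waerden conjecture on the permanent
of a doubly stochastic matrix}, Mat. Zametki {\bf 29} (1981), 931--938.

\bibitem{Fe}
J.~Feldman, {\em Equivalence and perpendicularity of Gaussian processes},
Pacific J. Math. {\bf 8} (1958), 699--708.

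\bibitem{Gu}
L.~Gurvits, {\em Van der Waerden/Schrijver--Valiant like conjectures and stable
(aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J.
Combin. {\bf 15} (2008), R66.

\bibitem{Ha}
J.~H\'ajek, {\em On a property of normal distributions of any stochastic
process}, Czechoslovak Math. J. {\bf 8} (1958), 610--618.

\bibitem{HN}
Y.~Han, J.~Niles-Weed, {\em Elementary symmetric polynomial inequalities for
centered vectors and matrices}, arXiv:2607.23836.

\bibitem{JP}
K.~Joag-Dev, F.~Proschan, {\em Negative association of random variables with
applications}, Ann. Statist. {\bf 11} (1983), 286--295.

\bibitem{Ka}
S.~Kakutani, {\em On equivalence of infinite product measures}, Ann. of Math.
(2) {\bf 49} (1948), 214--224.

\bibitem{Kn}
G.~Knese, {\em Global bounds on stable polynomials}, Complex Anal. Oper. Theory
{\bf 13} (2019), 1895--1915.

\bibitem{L85}
T.~M.~Liggett, Interacting Particle Systems. Springer, 1985.

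\bibitem{L09}
T.~M.~Liggett, {\em Distributional limits for the symmetric exclusion process},
Stochastic Process. Appl. {\bf 119} (2009), 1--15.

\bibitem{Ly}
R.~Lyons, {\em Determinantal probability measures}, Publ. Math. Inst. Hautes
\'Etudes Sci. {\bf 98} (2003), 167--212.

\bibitem{Ne}
C.~M.~Newman, {\em Asymptotic independence and limit theorems for positively
and negatively dependent random variables}, in ``Inequalities in Statistics and
Probability'', IMS Lecture Notes Monogr. Ser. {\bf 5} (1984), 127--140.

\bibitem{Ni}
T.~Nishiyama, {\em A tight lower bound for the Hellinger distance with given
means and variances}, arXiv:2010.13548.

\bibitem{Pe}
R.~Pemantle, {\em Towards a theory of negative dependence}, J. Math. Phys.
{\bf 41} (2000), 1371--1390.

\bibitem{Sa}
J.~Salez, {\em Universality of cutoff for exclusion with reservoirs},
Ann. Probab. {\bf 51} (2023), 478--494.

\end{thebibliography}
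\end{document}
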